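\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bdd}{\partial}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\O{{\mathcal O}}

\begin{document}

\title{Generalized Property R is virtually false}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Generalized Property R Conjecture predicts that an $n$-component link in $S^3$ on which surgery gives $\#_n(S^1\times S^2)$ can be handle-slid to the unlink. The prediction makes sense for null-homotopic links in any closed orientable irreducible $3$-manifold, and for knots it is a theorem there. We show that for links it is false.

Every such manifold whose fundamental group is not virtually solvable has a finite cover $Y$ containing infinitely many null-homotopic links, no two related by handle-slides, on which surgery gives $Y\#_n(S^1\times S^2)$. Each of them slides to the unlink as soon as one split unknot is added. There are $2$-component examples in the product of a genus two surface with a circle, and in the complement of the Whitehead link. The conjecture for $S^3$ itself is not settled here.
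\end{abstract}

\maketitle

Gabai's Property R theorem \cite{Ga} says that the unknot is the only knot in $S^3$ with a surgery yielding $S^1\times S^2$. It has since become clear that this has little to do with $S^3$. Extending work of Hom and Lidman \cite{HL}, Ni \cite{Ni} proved a result that includes:

\begin{thm}[Ni]\label{thm:Ni}
Let $K$ be a null-homotopic knot in a closed orientable irreducible $3$-manifold $Y$. If $0$-framed surgery on $K$ yields $Y\#(S^1\times S^2)$, then $K$ is the unknot.
\end{thm}

For links one has to allow handle-slides, since they do not affect the surgered manifold. The Generalized Property R Conjecture \cite[Problem 1.82]{Ki} says that in $S^3$ nothing else need be allowed. Its $2$-component case is called Property 2R. Two questions are bundled together in the conjecture:
\begin{itemize}
\item Is the $4$-manifold described by such a link the standard one?
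\item When it is, can the handles be cancelled without first creating new ones?
\end{itemize}

The second question is widely expected to have a negative answer. Starting from the Akbulut--Kirby sphere \cite{AK, Go}, Gompf, Scharlemann and Thompson \cite{GST} found $2$-component links that describe the standard $S^4$, but that could be slid to the unlink only if some notorious presentations were Andrews--Curtis trivial. Scharlemann \cite{Sch} located these links on the fiber of the square knot, and Meier and Zupan \cite{MZ} placed them in a much larger family. Some members of that family are now known to slide to an unlink after split unknots are added \cite{DPY, Di}. None has been shown to resist handle-slides, for want of an invariant. Lidman, Oliveira-Smith and Zupan \cite{LOZ} have disproved a homological variant of the conjecture, in which the surgery is only required to give a connected sum of homology copies of $S^1\times S^2$.

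Here we keep the conclusion of the conjecture and the standard outcome of the surgery, and let the ambient manifold vary, as it does in Theorem \ref{thm:Ni}. An $n$-component framed link $L$ in a $3$-manifold $Y$ is an \emph{R-link} if its components are null-homotopic and the surgered manifold $Y(L)$ is diffeomorphic to $Y\#_n(S^1\times S^2)$. An \emph{unlink} is a link bounding disjoint disks that induce its framing. Say that $Y$ has \emph{Generalized Property R} if every R-link in $Y$ can be handle-slid to an unlink.

\begin{thm}\label{thm:virtual}
Let $M$ be a closed orientable irreducible $3$-manifold whose fundamental group is not virtually solvable. Then some finite cover of $M$ does not have Generalized Property R. If $M$ is not hyperbolic, the failure occurs for $2$-component links.
\end{thm}

The counterexamples are built from surfaces. Call a closed connected orientable surface $F$ in the interior of $Y$ \emph{useful} if
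\begin{enumerate}
\item either $F$ is an incompressible torus, or $F$ has genus at least two and $\pi_1(F)\to\pi_1(Y)$ has a left inverse; and
\item some class $\phi\in H^1(Y;\Z)$ vanishes on $F$ but not on $Y-F$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $Y$ be a compact connected orientable irreducible $3$-manifold with incompressible, possibly empty, boundary. Suppose $Y$ contains a useful surface of genus $g$, and put $n=2g$. Then $Y$ contains infinitely many $n$-component R-links with these features:
\begin{itemize}
\item None can be handle-slid to an unlink, and no two can be handle-slid to each other.
\item Each can be handle-slid to an unlink after a single split $0$-framed unknot is added.
\item Each is the attaching link in a handle decomposition of $Y\times I$ that has $n$ $2$-handles, $n$ $3$-handles and no others.
\end{itemize}
\end{thm}

So in these manifolds the first question above has a positive answer for our links, and the second provably has a negative one. Every even $n$ occurs in some closed manifold. There is also a consequence for links in the $3$-sphere.

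\begin{cor}\label{cor:S3}
Let $B\subset S^3$ be a non-split link that has either two components with linking number zero, or more than two components. There is a $2$-component link $L\subset S^3-B$ with the following properties. Surgery on $L$ turns $(S^3,B)$ into $(S^3,B)\#_2(S^1\times S^2)$, but no sequence of isotopies and handle-slides missing $B$ makes $L$ an unlink in $S^3-B$.
\end{cor}

We should be plain about what is not proved. The invariant used below is a matrix over $\Z[\pi_1(Y)]$, taken up to elementary operations. It carries no information when $Y=S^3$, so the original conjecture remains open, as does the status of the links in \cite{GST}. Nor do we refute the stable form of the conjecture, which allows split unknots to be added.

Several ingredients have well-known sources. The idea of reading an invariant from the dual meridians is taken from \cite{GST}. Non-elementary matrices go back to Cohn \cite{C1}, and their role in high-dimensional Morse theory is discussed by Sharko \cite{Sh}. In rank two, our proof that a matrix is not elementary is a version of the argument of Bachmuth and Mochizuki \cite{BM} for Laurent polynomial rings. In higher rank it uses ideas from Cohn's theory of $n$-firs and the weak algorithm \cite{C2}. The main new point is that suitable matrices can be realized by links in dimension three, where no Whitney trick is available.

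\bigskip

The paper runs as follows. Section \ref{sect:matrix} assigns a matrix to an R-link. Section \ref{sect:build} constructs the links, and Section \ref{sect:present} computes their matrices. Section \ref{sect:lattice} gives a criterion for such a matrix to be non-elementary, and Section \ref{sect:ring} checks the criterion, completing the proof of Theorem \ref{thm:main}. Finally, Section \ref{sect:find} finds useful surfaces and deduces the other results.

\section{From link to matrix}\label{sect:matrix}

Until Section \ref{sect:find}, $Y$ is as in Theorem \ref{thm:main} and $\pi=\pi_1(Y)$. Since $Y$ is irreducible with incompressible boundary, $\pi$ is freely indecomposable \cite[Theorem 7.1]{He}. It contains a closed surface group, so it is not cyclic. Let $GE_n\subset GL_n(\Z\pi)$ be the subgroup generated by the elementary matrices and the diagonal matrices with entries in $\pm\pi$.

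Suppose $L\subset Y$ is an $n$-component R-link. Let $W$ be the trace of the surgery, obtained by attaching $2$-handles to $Y\times I$ along $L$. The components of $L$ are null-homotopic, so $\pi_1(W)=\pi$. The belt circles of the $2$-handles form the \emph{dual link} in $Y(L)$. Put $\Gamma=\pi_1(Y(L))$. Inclusion gives a surjection
$$\rho:\Gamma\to\pi,$$
whose kernel $N$ is normally generated by elements $r_1,\dots,r_n$ representing the components of the dual link. Conjugation makes the abelianization $N^{ab}$ a left $\Z\pi$-module.

A \emph{marking} is a decomposition $\Gamma=A*\langle z_1\rangle*\dots*\langle z_n\rangle$ in which each $z_i$ has infinite order and $\rho|A$ is an isomorphism. We consider only links that have a marking. The unlink has one, and so will our examples. Given a marking, let $s:\pi\to A$ be the inverse of $\rho|A$ and set
$$\bar z_i=z_i\,s(\rho(z_i))^{-1}\in N.$$
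Then $\Gamma=A*\langle\bar z_1\rangle*\dots*\langle\bar z_n\rangle$, and $N$ is freely generated by the $A$-conjugates of the $\bar z_i$. Hence $N^{ab}$ is a free $\Z\pi$-module with basis $[\bar z_1],\dots,[\bar z_n]$. Define the matrix $C(L)$ by
$$[r_i]=\sum_j C(L)_{ij}\,[\bar z_j].$$
For the unlink, with its obvious marking, $C(L)=I$.

\begin{lemma}\label{lem:invariant}
The double coset $GE_n\cdot C(L)\cdot GE_n$ does not depend on the choices made, and is unchanged by handle-slides of $L$.
\end{lemma}

\begin{proof}
Changing the order, the orientations or the base paths of the $r_i$ multiplies $C(L)$ on the left by an element of $GE_n$. Moving the base point conjugates it by an element of $\pi$.

A handle-slide of $L$ induces a diffeomorphism of traces that is the identity on $Y$, and so respects $\rho$. Under this diffeomorphism the dual link also changes by a handle-slide \cite[Section 2]{GST}. That is, some $r_i$ is multiplied by a conjugate of $r_j^{\pm1}$, with $j\ne i$. This is an elementary row operation.

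It remains to compare two markings. They differ by an automorphism of $\Gamma$. Because $A$ is freely indecomposable and not infinite cyclic, the theorem of Fouxe-Rabinovitch \cite{FR, Gi} shows that $\mathrm{Aut}(\Gamma)$ is generated by inner automorphisms, automorphisms of $A$, and the moves
$$z_i\mapsto z_ia\ \ (a\in A),\qquad z_i\mapsto z_iz_j\ \ (j\neq i),\qquad z_i\mapsto z_i^{-1}.$$
(Conjugating $A$ alone by some $z_i$ is an inner automorphism followed by such moves.) An automorphism of $A$ does not change the marking. Conjugation by $\gamma$ multiplies every basis element by $\rho(\gamma)$. The three displayed moves replace $[\bar z_i]$ by
$$[\bar z_i],\qquad [\bar z_i]+\rho(z_i)[\bar z_j],\qquad -\rho(z_i)^{-1}[\bar z_i]$$
respectively. In each case the basis changes by an element of $GE_n$.
\end{proof}

\section{Building a link from a surface}\label{sect:build}

It is easiest to build the dual link. We will attach $n+1$ $1$-handles and $n+1$ $2$-handles to $Y\times I$ so that they can be cancelled in two quite different ways.

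Let $F\subset Y$ be a closed connected orientable surface of genus $g\geq1$, and put $n=2g$. Choose a standard system of loops $x_1,\dots,x_n$ on $F$, disjoint except at their common base point $*$. The boundary of a regular neighborhood of their union reads
$$\omega(x)=[x_1,x_2]\cdots[x_{n-1},x_n].$$
Take a small ball that meets $F$ in a disk around $*$, and let $B_0$ be the half of the ball on a chosen side of $F$. Let $k\in\pi$ be represented by a loop in $Y-F$ based in $B_0$. The construction has three steps.

\medskip
\noindent{\bf Step 1: A finger.}
Attach a $1$-handle with both feet in the interior of $B_0$. The upper boundary becomes $Y_0=Y\#(S^1\times S^2)$. Let $S_0$ be the belt sphere of the $1$-handle. Let $r_0$ be a framed circle, missing $F$, that runs once over the $1$-handle and closes up by a short arc in $B_0$.

Push a small disk of $F$ around $*$ along an arc that misses $r_0$, runs through $B_0$ to the $1$-handle, crosses $S_0$ once, and stops just beyond it. Call the resulting surface $F'$. It meets $S_0$ in one circle, which bounds a disk in $F'$ containing $*$. We call this disk the \emph{fingertip}. With base paths that stay in $B_0$ and miss $S_0$, the loops on $F'$ now represent $zx_iz^{-1}$, where $z$ is the class of $r_0$ in $\pi_1(Y_0)=\pi*\langle z\rangle$.

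\medskip
\noindent{\bf Step 2: Tubes.}
On each loop choose two points of the fingertip, one on either side of $*$. They cut the loop into a short arc through $*$ and a long arc. Attach a $1$-handle at each of these $n$ pairs of points, in such a way that a tube is simultaneously attached to $F'$. The upper boundary becomes $Y_1=Y_0\#_n(S^1\times S^2)$, with new belt spheres $S_1,\dots,S_n$, and $F'$ becomes an orientable surface $F''\subset Y_1$ of genus $g+n$.

Close up the short and long arcs of the $i$th loop by two disjoint arcs running over the $i$th tube. The short arc gives a loop $u_i$ through $*$. The long arc gives a circle $r_i$, which we frame by $F''$. The circles $r_1,\dots,r_n$ are disjoint from each other and from all the $u_j$. The loops $u_j$ meet only at $*$, in the same cyclic order as the $x_j$. So a regular neighborhood of $u_1\cup\dots\cup u_n$ in $F''$ has genus $g$ and a single boundary circle $\Delta$, which reads $\omega(u)$. Notice that $\Delta$ is disjoint from $S_0$.

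\medskip
\noindent{\bf Step 3: A band.}
Join $r_0$ to a point of $\Delta$ in the fingertip by a band whose interior misses $F''$, $r_0$ and $S_0$, and which follows the loop $k$. This is possible because $k$ lies in $Y-F$: removing the thin finger, the tubes and the feet of the $1$-handles from that region does not prevent us from representing $k$. Let $r_0'$ be the band sum of $r_0$ and $\Delta$. Choose the end of the band, and add a half twist if necessary, so that $r_0'$ represents $z^{-1}k\,\omega(u)\,k^{-1}$. Notice that $r_0'$ meets $S_0$ in a single point.

\begin{lemma}\label{lem:cancel}
For a suitable framing on $r_0'$, the link $r_0'\cup r_1\cup\dots\cup r_n\subset Y_1$ can be handle-slid to a link whose $i$th component, $0\le i\le n$, meets $S_i$ in one point and misses the other belt spheres.
\end{lemma}

\begin{proof}
Do surgery on $r_1,\dots,r_n$. Their framings come from $F''$, so the surgery compresses $F''$ along these circles. Each $r_i$ crosses the meridian of the $i$th tube once and misses the other meridians. The compressed surface is therefore connected and has genus $g$. It contains the genus $g$ subsurface bounded by $\Delta$, so on its other side $\Delta$ bounds a disk.

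This disk misses $r_0$ and the interior of the band. Thus $r_0'$ is isotopic to $r_0$ in the surgered manifold. Frame $r_0'$ so that the isotopy respects framings. An isotopy in the surgered manifold is a sequence of isotopies and slides over $r_1,\dots,r_n$, so we may replace $r_0'$ by $r_0$.

Now $r_0$ meets $S_0$ once and misses the other belt spheres. For $i\ge1$, the circle $r_i$ meets $S_i$ once and otherwise meets only $S_0$. Remove its intersections with $S_0$ by sliding it over $r_0$ along arcs in $S_0$.
\end{proof}

Let $Z$ be the $4$-manifold obtained from $Y\times I$ by attaching the $n+1$ $1$-handles, and then $2$-handles along $r_0',r_1,\dots,r_n$. By Lemma \ref{lem:cancel} all the handles cancel, so $Z\cong Y\times I$. Use this product structure to identify the top of $Z$ with $Y$, and $\pi_1(Z)$ with $\pi$. Define
$$L_k\subset Y$$
to be the framed link formed by the belt circles of the $2$-handles attached along $r_1,\dots,r_n$.

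\begin{lemma}\label{lem:Rlink}
The link $L_k$ is an R-link, and is the attaching link in a handle decomposition of $Y\times I$ with only $n$ $2$-handles and $n$ $3$-handles. The split union of $L_k$ with a $0$-framed unknot can be handle-slid to an unlink.
\end{lemma}

\begin{proof}
Since $r_0'$ meets $S_0$ once, its $2$-handle cancels the first $1$-handle. What remains is a decomposition of $Z$ with $n$ $1$-handles and $n$ $2$-handles, whose middle level is $Y\#_n(S^1\times S^2)$. Turned upside down, this is the required decomposition. In particular the middle level is $Y(L_k)$, and the dual link is $r_1\cup\dots\cup r_n$. The components of $L_k$ are null-homotopic in $Z$, hence in $Y$.

For the last statement we follow the link formed by all $n+1$ belt circles. Slides of the attaching circles change this link by slides. First slide $r_1,\dots,r_n$ over $r_0'$ until they miss $S_0$. Once the $2$-handle along $r_0'$ has been attached, these slides are isotopies, so $L_k$ is unchanged. Now $S_0$, punctured by $r_0'$, is a disk that is bounded by the remaining belt circle, induces its framing, and misses $L_k$. So the belt circles form $L_k$ together with a split $0$-framed unknot. On the other hand, in the position reached in Lemma \ref{lem:cancel}, the $n+1$ punctured belt spheres exhibit the belt circles as an unlink.
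\end{proof}

\section{How the cobordism presents $\pi$}\label{sect:present}

Cancelling the first $1$-handle eliminates the generator $z$. So the fundamental group of the middle level is
$$\Gamma=\pi*\langle u_1\rangle*\dots*\langle u_n\rangle,\qquad\text{with}\quad z=k\,\omega(u)\,k^{-1}.$$
The circle $r_i$ follows the loop $zx_iz^{-1}$ out and the loop $u_i$ back. Suitably oriented, it represents
$$r_i=u_i\,z\,x_i^{-1}z^{-1}.$$
It is pleasant to see directly why these relators present $\pi$. They make the $u_i$ simultaneously conjugate to the $x_i$. Therefore $\omega(u)=1$, so $z=1$, so $u_i=x_i$. In particular $\rho$ is the identity on $\pi$ and sends $u_i$ to $x_i$, and the displayed decomposition of $\Gamma$ is a marking with $\bar u_i=u_ix_i^{-1}$.

Introduce a column and a row over $\Z\pi$, the second consisting of Fox derivatives:
$$w=\begin{pmatrix}x_1-1\\ \vdots\\ x_n-1\end{pmatrix},\qquad
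w^*=\left(\frac{\bdd\omega}{\bdd x_1},\dots,\frac{\bdd\omega}{\bdd x_n}\right).$$
The fundamental formula of the Fox calculus gives $w^*w=\omega(x)-1=0$.

\begin{lemma}\label{lem:compute}
$C(L_k)=I+w\,k\,w^*$. Its inverse is $I-w\,k\,w^*$.
\end{lemma}

\begin{proof}
Substituting $u_j=\bar u_jx_j$ into $\omega$ shows that $[z]=k\sum_j(\bdd\omega/\bdd x_j)[\bar u_j]$ in $N^{ab}$. Since $r_i=\bar u_i\cdot x_izx_i^{-1}\cdot z^{-1}$, we have $[r_i]=[\bar u_i]+(x_i-1)[z]$. The formula for the inverse follows from $w^*w=0$.
\end{proof}

When $F$ is a torus with generators $x,y$, the matrix is
$$I+\begin{pmatrix}x-1\\ y-1\end{pmatrix}k\,\begin{pmatrix}1-y& x-1\end{pmatrix},$$
which has the shape of Cohn's example \cite{C1}.

\bigskip
\noindent{\bf Remark:} With one extra row and column, $I+wkw^*$ is a commutator of products of elementary matrices, by a standard identity of algebraic $K$-theory. The extra pair of handles in Section \ref{sect:build} is a geometric form of that identity, and it explains why one split unknot is enough.

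\section{Lattices and elementary matrices}\label{sect:lattice}

This section is pure algebra. Fix $n\geq2$. Let $P$ be a ring without zero divisors, $\sigma$ an automorphism of $P$, and
$$\O=P[t;\sigma]\ \subset\ R=P[t^{\pm1};\sigma]$$
the skew polynomial and Laurent polynomial rings. Then $R$ has no zero divisors. Let $G\subset GL_n(R)$ be generated by $GL_n(\O)$ and $\eta=\mathrm{diag}(t,1,\dots,1)$. We assume that $P$ is isomorphic to its opposite ring, and that it has the following property, which is Cohn's notion of an $(n-1)$-fir.
\begin{itemize}
\item[(F)] If $a<n$, the kernel of any map of free right modules $P^a\to P^b$ is spanned by part of some $a$-element basis of $P^a$.
\end{itemize}

For a non-zero matrix $g$ over $R$, let $v(g)$ be the least power of $t$ that occurs in $g$, and let $g_\flat$ be the homogeneous part of $g$ of that degree. The aim is to restrict the possible $g_\flat$ for $g\in G$.

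A \emph{lattice} is a right $\O$-submodule of $R^n$ of the form $g\O^n$ with $g\in G$. The columns of such a $g$ are a \emph{frame} for the lattice. Write $\Lambda'\prec\Lambda$ if, for some frame $e_1,\dots,e_n$ of $\Lambda$ and some $0\le a\le n$, the lattice $\Lambda'$ is spanned by
$$e_1,\dots,e_a,\ e_{a+1}t,\dots,e_nt.$$
These vectors are then a frame for $\Lambda'$. Right multiplication by $t^{\pm1}$ preserves the relation $\prec$, and
\begin{equation}\label{eq:turn}
\Lambda'\prec\Lambda\quad\Longrightarrow\quad\Lambda t\prec\Lambda'.
\end{equation}

\begin{lemma}\label{lem:diamond}
If $\Lambda'\prec\Lambda$ and $\Lambda''\prec\Lambda$, then $\Lambda'\cap\Lambda''\prec\Lambda'$ and $\Lambda'\cap\Lambda''\prec\Lambda''$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first relation. It is clear if $\Lambda'=\Lambda$, so take a frame as above with $a<n$. The $P$-module $\Lambda'/\Lambda t$ is free on $e_1,\dots,e_a$, and the $P$-module $\Lambda/\Lambda''$ is free. The natural map from the first to the second has kernel $(\Lambda'\cap\Lambda'')/\Lambda t$.

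By (F), after changing $e_1,\dots,e_a$ by a matrix in $GL_a(P)$, this kernel is spanned by $e_1,\dots,e_c$ for some $c\leq a$. Thus $\Lambda'\cap\Lambda''$ is obtained from the resulting frame of $\Lambda'$ by multiplying $e_{c+1},\dots,e_a$ by $t$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Suppose $g\in G$ and $v(g)=0$. Then the kernel of $g_\flat:P^n\to P^n$ is annihilated by a row of some matrix in $GL_n(P)$.
\end{lemma}

\begin{proof}
Put $\Lambda_*=g^{-1}\O^n$. It contains $\O^n$, since $g$ has entries in $\O$. Write $g^{-1}$ as a word in $GL_n(\O)$ and $\eta^{\pm1}$. The initial segments of the word give a sequence of lattices from $\O^n$ to $\Lambda_*$, in which consecutive terms are related by $\prec$ in one direction or the other. By (\ref{eq:turn}), an ascending step becomes a descending one if all later terms are multiplied by $t$. So there is a descending chain from $\O^n$ to $\Lambda_*t^s$ for some $s\ge0$. Consequently there are descending chains from $\O^nt^{-s}$ to both $\O^n$ and $\Lambda_*$. Extend the second chain by one more step, to get
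\begin{align*}
\O^nt^{-s}&=\Lambda'_0\succ\dots\succ\Lambda'_p=\O^n,\\
\O^nt^{-s}&=\Lambda''_0\succ\dots\succ\Lambda''_q=\Lambda_*\succ\Lambda''_{q+1}=\Lambda_*t.
\end{align*}

Let $\Lambda_{i,j}=\Lambda'_i\cap\Lambda''_j$. Then $\Lambda_{i+1,j+1}=\Lambda_{i+1,j}\cap\Lambda_{i,j+1}$. By Lemma \ref{lem:diamond} and induction on $i+j$, every $\Lambda_{i,j}$ is a lattice, and increasing either index by one is a descending step. In particular
$$\O^n\cap\Lambda_*t\ \prec\ \O^n\cap\Lambda_*=\O^n.$$
The left side is the preimage in $\O^n$ of the kernel of $g_\flat$. So that kernel is spanned by $a$ vectors from an $n$-element basis of $P^n$. Since $g_\flat\ne0$ we have $a<n$, and the last coordinate function for that basis is the required row.
\end{proof}

For $C\in GL_n(R)$ define $\ell(C)=-v(C)-v(C^{-1})$. This is non-negative, because $CC^{-1}=I$. Now suppose that $w$ is a column and $w^*$ a row over $P$, with $w^*w=0$, that satisfy:
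\begin{itemize}
\item[(W)] No row of a matrix in $GL_n(P)$ annihilates $w$, and $w^*$ annihilates no column of such a matrix.
\end{itemize}

\begin{prop}\label{prop:length}
Let $k\in R$ be non-zero and homogeneous of degree $-m<0$, and let $C=I+wkw^*$. The minimum of $\ell$ on the double coset $G\,C\,G$ is $2m$. In particular $C\notin G$.
\end{prop}

\begin{proof}
Let $g\in G$. The scalar matrix $tI$ lies in $G$, so Lemma \ref{lem:kernel} applies to $t^{-v(g)}g$. Together with (W) it shows that $g_\flat w\ne0$. Transposing, and applying the lemma over the opposite ring, shows in the same way that $w^*g_\flat\neq0$.

The lowest part of $C^{\pm1}$ is $\pm wkw^*$. For $g,h\in G$ the matrix $(g_\flat w)\,k\,(w^*h_\flat)$ is non-zero, since $R$ has no zero divisors. Therefore
$$v(gC^{\pm1}h)=v(g)-m+v(h).$$
Applying this to $gCh$ and to its inverse gives $\ell(gCh)=\ell(g)+2m+\ell(h)$. This is at least $2m$, with equality when $g=h=I$. The last claim follows because $\ell(I)=0$.
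\end{proof}

\section{A ring for each surface}\label{sect:ring}

Now let $F\subset Y$ be useful, with class $\phi$, and put $H=\pi_1(F)\subset\pi$. We may assume that $\phi:\pi\to\Z$ is onto.

\begin{prop}\label{prop:ring}
There are a ring $P$ as in Section \ref{sect:lattice} and a homomorphism $\Z\pi\to R=P[t^{\pm1};\sigma]$ with these properties. Each $\gamma\in\pi$ maps to a unit of $P$ times $t^{\phi(\gamma)}$, and the images of the column $w$ and the row $w^*$ of Section \ref{sect:present} satisfy \emph{(W)}.
\end{prop}

\subsection{Tori.}
Take $P=\Z[\ker\phi]$ and $R=\Z\pi$, with $t$ any element of $\pi$ for which $\phi(t)=1$. The fundamental group of a compact orientable irreducible $3$-manifold with positive first Betti number is left-orderable \cite[Theorem 1.1]{BRW}. So $P$ has no zero divisors, and for $n=2$ this is all that (F) asks. Inversion of group elements identifies $P$ with its opposite.

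Over $\Z H=\Z[x^{\pm1},y^{\pm1}]$, every row annihilating $w$ is a multiple of $w^*$, and every column annihilated by $w^*$ is a multiple of $w$. The same is true over $P$, which is free as both a left and a right $\Z H$-module. Such a row or column has augmentation zero, so it cannot belong to an invertible matrix. This is (W).

\subsection{Higher genus.}
Let $P$ be the completion of $\Q H$ with respect to the powers of its augmentation ideal, and let $\sigma$ be the identity. Inversion again identifies $P$ with its opposite. If $q:\pi\to H$ is the given retraction, send $\gamma\in\pi$ to $q(\gamma)t^{\phi(\gamma)}$.

By theorems of Labute \cite{La} and Quillen \cite{Qu}, the associated graded ring of $P$ is
$$\bar P=\Q\langle\xi_1,\dots,\xi_n\rangle\Big/\Big(\sum_i\xi_i'\xi_i\Big).$$
Here $\xi_i$ is the leading form of $x_i-1$, and $\xi'_{2j}=\xi_{2j-1}$, $\xi'_{2j-1}=-\xi_{2j}$. Let $V$ be the degree one part of $\bar P$. The leading forms of the entries of $w$ are the $\xi_i$, and those of the entries of $w^*$ are the $\xi'_i$. Each list is a basis of $V$. A row or column of an invertible matrix has non-zero constant term, so (W) can be read off in degree one.

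It remains to prove (F). Its case $a=1$ also shows that $P$ has no zero divisors. We begin with the graded version.

\begin{lemma}\label{lem:graded}
Let $E$ be a finitely generated graded free right $\bar P$-module. If a graded submodule $M\subset E$ is minimally generated by $a<n$ homogeneous elements, then those elements are linearly independent over $\bar P$.
\end{lemma}

\begin{proof}
The word $\xi_1\xi_2$ does not overlap itself, so the monomials avoiding it form a basis of $\bar P$. Counting them gives $\dim\bar P_d=n\dim\bar P_{d-1}-\dim\bar P_{d-2}$ for $d\ge1$. The kernel of the multiplication $\bar P_{d-1}\otimes V\to\bar P_d$ is the image of $\bar P_{d-2}$ under $f\mapsto\sum f\xi_i'\otimes\xi_i$, and the count shows that this map is injective. The same statements about the kernel hold for any graded free module in place of $\bar P$.

For a graded submodule $M\subset E$, put $M^+=\{f\in E: fV\subset M\}$, so that $M\subset M^+$. By the previous paragraph, the kernel of $M_{d-1}\otimes V\to M_d$ is isomorphic to $M^+_{d-2}$. So the number of minimal generators of $M$ in degree $d$ is
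\begin{equation}\label{eq:count}
a_d(M)=\dim M_d-n\dim M_{d-1}+\dim M^+_{d-2}.
\end{equation}

Suppose the generators of $M$ satisfy a relation, and let $D$ be the least degree of one. Below degree $D$, the module $M$ agrees with the free module on its generators. By minimality, the coefficients of the relation have positive degree. Comparing the kernel of $M_{d-1}\otimes V\to M_d$ with the corresponding kernel for that free module gives
$$M^+_{d-2}=M_{d-2}\quad(d<D),\qquad M^+_{D-2}\ne M_{D-2}.$$

Enlarge $M$ to a graded submodule $\widetilde M$ by setting
$$\widetilde M_d=\{f\in E_d: f\bar P_{D-1-d}\subset M\}\quad(d<D),\qquad \widetilde M_d=M_d\quad(d\geq D).$$
Then $\widetilde M^+_d=\widetilde M_d$ for $d\le D-2$. Let $s_d=\dim(\widetilde M_d/M_d)$ and $s=\sum s_d$. We have $s_d=0$ for $d\geq D-1$, and $s\ge s_{D-2}\geq1$. Apply (\ref{eq:count}) to both modules and sum:
$$\sum_{d<D}\big(a_d(M)-a_d(\widetilde M)\big)=\sum_{d<D}(-s_d+ns_{d-1}-s_{d-2})=(n-2)s+s_{D-2}\geq n-1.$$
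Since $\widetilde M_{D-2}\neq0$, the module $\widetilde M$ has at least one generator of degree below $D$. Hence $a\geq n$, a contradiction.
\end{proof}

To deduce (F), consider the $a<n$ columns of a map $P^a\to P^b$. The \emph{order} of a non-zero column is the degree of its leading form in $\bar P^b$. We select columns $v_1,v_2,\dots$ in turn, modifying the unselected ones as we go.

Suppose $v_1,\dots,v_c$ have been selected, and let $M$ be the submodule generated by their leading forms. If the leading form of an unselected column lies in $M$, subtract a right linear combination of $v_1,\dots,v_c$ to raise its order, and repeat. Either this stops, or the orders of the coefficients tend to infinity and completeness lets us reduce the column to zero. When every unselected column has been treated, stop if all of them are zero. Otherwise let $v_{c+1}$ be one of least order.

Each stage changes the basis of $P^a$ by an invertible matrix. The orders of the $v_j$ do not decrease, and no leading form lies in the submodule generated by the earlier ones. So the leading forms minimally generate a submodule, and by Lemma \ref{lem:graded} they are independent. Therefore the $v_j$ are independent, and the kernel of the map is spanned by the basis vectors whose columns have become zero. This proves (F), and with it Proposition \ref{prop:ring}.

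\begin{proof}[Proof of Theorem \ref{thm:main}]
The homomorphism of Proposition \ref{prop:ring} takes $GE_n$ into $G$. Indeed, $GE_n$ is generated by $GL_n(\Z)$ and the matrices $\mathrm{diag}(\gamma,1,\dots,1)$ with $\gamma\in\pi$, and the image of the latter is a diagonal matrix in $GL_n(P)$ times $\eta^{\phi(\gamma)}$.

Since $\phi$ does not vanish on $Y-F$, we can choose the side of $F$ and a loop $k$ in $Y-F$ so that $\phi(k)=-m<0$. Consider the links $L_{k^j}$ for $j\ge1$. By Lemma \ref{lem:Rlink} they are R-links with the second and third features in the theorem. By Lemma \ref{lem:compute} and Proposition \ref{prop:length}, the minimum of $\ell$ on the $G$-double coset of the image of $C(L_{k^j})$ is $2jm$. For an unlink the minimum is $0$. By Lemma \ref{lem:invariant} this number is unchanged by handle-slides.
\end{proof}

\section{Where useful surfaces are found}\label{sect:find}

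The classes in $H^1(Y;\Z)$ that vanish on $Y-F$ are multiples of the class dual to $F$. So the second condition in the definition of a useful surface holds whenever two independent classes vanish on $F$.

\subsection{Explicit examples.}
In the product of a genus two surface with a circle, take $F$ to be the vertical torus over an essential separating curve, and $\phi$ any non-zero class pulled back from the surface. So Property 2R fails in this manifold.

For any $g\geq2$, let $\Sigma$ have genus $g$, and remove from $\Sigma\times S^1$ a neighborhood of an essential separating curve $J$ lying in one level $\Sigma\times\{pt\}$. Take $F$ to be a different level. Projection to $\Sigma$ gives the retraction, and intersection with a subsurface bounded by $J$ gives $\phi$. Both extend by the folding map to the double of this manifold along its boundary torus. The double is closed and irreducible, and in it Generalized Property R fails for links of $2g$ components.

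\begin{proof}[Proof of Corollary \ref{cor:S3}]
The exterior $Y$ of $B$ is irreducible and has incompressible boundary. Let $F$ be a torus parallel to the boundary component around $B_1$. The hypothesis provides a non-zero integral combination of the other components that has linking number zero with $B_1$. Linking with this combination is a class that vanishes on $F$ but not on $Y-F$. Now apply Theorem \ref{thm:main}. The handles of Section \ref{sect:build} are attached and cancelled away from $\bdd Y$, so the diffeomorphism $Y(L)\cong Y\#_2(S^1\times S^2)$ extends over a neighborhood of $B$.
\end{proof}

\subsection{Finite covers.}

\begin{proof}[Proof of Theorem \ref{thm:virtual}]
Finite covers of $M$ are irreducible, so it is enough to find a useful surface in one of them. The facts about $3$-manifold groups used here are collected in \cite{AFW}.

Suppose first that $M$ is not hyperbolic. By geometrization, it either contains an incompressible torus or is Seifert fibered over a hyperbolic orbifold. In both cases some finite cover contains an incompressible torus. That cover is not virtually a torus bundle, because $\pi_1(M)$ is not virtually solvable. So it has finite covers with arbitrarily large first Betti number \cite{Lu}. Choose one, $Y$, with $b_1(Y)\geq4$, and let $F\subset Y$ be an incompressible torus. Two independent classes vanish on $F$, so $F$ is useful.

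Now suppose that $M$ is hyperbolic. By Kahn and Markovic \cite{KM}, $\pi_1(M)$ contains a quasi-Fuchsian closed orientable surface group $H$. A quasiconvex subgroup of infinite index in a non-elementary torsion-free hyperbolic group is a free factor of a quasiconvex subgroup obtained by adding one free generator \cite{Ar}. Applying this twice gives a quasiconvex subgroup $H*\Z*\Z$. By Agol \cite{Ag} and Haglund and Wise \cite{HW}, every quasiconvex subgroup of $\pi_1(M)$ is separable and is a retract of a subgroup of finite index.

So there is a finite index subgroup $\pi'$ that retracts onto $H*\Z*\Z$. By Scott's criterion \cite{Sco}, there is also a finite index subgroup $\pi''\supset H$ whose cover contains an embedded surface with fundamental group $H$. That surface lifts to an embedded surface $F$ in the cover $Y$ with $\pi_1(Y)=\pi'\cap\pi''$.

The retraction restricts to a homomorphism $\pi_1(Y)\to H*\Z*\Z$ that is the identity on $H$ and has image of finite index. Composing with the projection to $H$ gives a left inverse for $\pi_1(F)\to\pi_1(Y)$. Composing with the projection to $\Z^2$ gives two independent classes that vanish on $F$. Hence $F$ is useful.
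\end{proof}

\noindent{\bf Remark:} Erasing $B$ in Corollary \ref{cor:S3} leaves $2$-component R-links in $S^3$. They slide to the unlink after one split unknot is added. The presentations they determine are trivial for the simplest of reasons: when $\pi$ is killed, the relator $r_i$ becomes $u_i$. So, unlike the links of \cite{GST}, they meet no Andrews--Curtis obstruction. We do not know whether they satisfy Property 2R.

\begin{thebibliography}{AFW}

\bibitem[Ag]{Ag} I. Agol, The virtual Haken conjecture, with an appendix by I. Agol, D. Groves and J. Manning, \emph{Doc. Math.} 18 (2013), 1045--1087.

\bibitem[AK]{AK} S. Akbulut and R. Kirby, A potential smooth counterexample in dimension 4 to the Poincar\'e conjecture, the Schoenflies conjecture, and the Andrews--Curtis conjecture, \emph{Topology} 24 (1985), 375--390.

\bibitem[Ar]{Ar} G. Arzhantseva, On quasiconvex subgroups of word hyperbolic groups, \emph{Geom. Dedicata} 87 (2001), 191--208.

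\bibitem[AFW]{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem[BM]{BM} S. Bachmuth and H. Mochizuki, $E_2\neq SL_2$ for most Laurent polynomial rings, \emph{Amer. J. Math.} 104 (1982), 1181--1189.

\bibitem[BRW]{BRW} S. Boyer, D. Rolfsen and B. Wiest, Orderable 3-manifold groups, \emph{Ann. Inst. Fourier} 55 (2005), 243--288.

\bibitem[C1]{C1} P. M. Cohn, On the structure of the $GL_2$ of a ring, \emph{Publ. Math. IH\'ES} 30 (1966), 5--53.

\bibitem[C2]{C2} P. M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem[Di]{Di} W. Diao, On a family of stably handle-slide trivial R-links, arXiv:2610.35120.

\bibitem[DPY]{DPY} W. Diao, H. Pan and C. Yan, Some experimental results on stable equivalence of GST links for the Generalized Property R Conjecture, arXiv:2604.17737.

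\bibitem[FR]{FR} D. I. Fouxe-Rabinovitch, \"Uber die Automorphismengruppen der freien Produkte I, II, \emph{Mat. Sbornik} 8 (1940), 265--276, and 9 (1941), 183--220.

\bibitem[Ga]{Ga} D. Gabai, Foliations and the topology of 3-manifolds III, \emph{J. Differential Geom.} 26 (1987), 479--536.

\bibitem[Gi]{Gi} N. D. Gilbert, Presentations of the automorphism group of a free product, \emph{Proc. London Math. Soc.} 54 (1987), 115--140.

\bibitem[Go]{Go} R. Gompf, Killing the Akbulut--Kirby 4-sphere, with relevance to the Andrews--Curtis and Schoenflies problems, \emph{Topology} 30 (1991), 97--115.

\bibitem[GST]{GST} R. Gompf, M. Scharlemann and A. Thompson, Fibered knots and potential counterexamples to the Property 2R and Slice-Ribbon Conjectures, \emph{Geom. Topol.} 14 (2010), 2305--2347.

\bibitem[HW]{HW} F. Haglund and D. Wise, Special cube complexes, \emph{Geom. Funct. Anal.} 17 (2008), 1551--1620.

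\bibitem[He]{He} J. Hempel, \emph{3-manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[HL]{HL} J. Hom and T. Lidman, Dehn surgery and nonseparating two-spheres, in \emph{Gauge theory and low-dimensional topology}, Open Book Series 5, 2022.

\bibitem[KM]{KM} J. Kahn and V. Markovic, Immersing almost geodesic surfaces in a closed hyperbolic three manifold, \emph{Ann. of Math.} 175 (2012), 1127--1190.

\bibitem[Ki]{Ki} R. Kirby, Problems in low-dimensional topology, in \emph{Geometric topology (Athens, GA, 1993)}, Amer. Math. Soc., 1997.

\bibitem[La]{La} J. Labute, On the descending central series of groups with a single defining relation, \emph{J. Algebra} 14 (1970), 16--23.

\bibitem[LOZ]{LOZ} T. Lidman, T. Oliveira-Smith and A. Zupan, A homological generalized Property R conjecture is false, arXiv:2603.05664.

\bibitem[Lu]{Lu} J. Luecke, Finite covers of 3-manifolds containing essential tori, \emph{Trans. Amer. Math. Soc.} 310 (1988), 381--391.

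\bibitem[MZ]{MZ} J. Meier and A. Zupan, Generalized square knots and homotopy 4-spheres, \emph{J. Differential Geom.} 122 (2022), 69--129.

\bibitem[Ni]{Ni} Y. Ni, Null-homotopic knots have Property R, \emph{Math. Proc. Cambridge Philos. Soc.} 175 (2023).

\bibitem[Qu]{Qu} D. Quillen, On the associated graded ring of a group ring, \emph{J. Algebra} 10 (1968), 411--418.

\bibitem[Sch]{Sch} M. Scharlemann, Proposed Property 2R counterexamples classified, arXiv:1208.1299.

\bibitem[Sco]{Sco} P. Scott, Subgroups of surface groups are almost geometric, \emph{J. London Math. Soc.} 17 (1978), 555--565.

\bibitem[Sh]{Sh} V. V. Sharko, \emph{Functions on manifolds: algebraic and topological aspects}, Transl. Math. Monographs 131, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
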